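\documentclass[12pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumerate}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\def\R{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\E{{\mathscr E}}
\def\Srad{S^{\mathrm{rad}}}
\def\ve{\varepsilon}

\title{Symmetry breaking in higher-order affine Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that extremal functions in higher-order affine Sobolev inequalities need not be affine images of radial functions. For an open set of orders $s\in(2,3)$, in high dimensions and with $p$ proportional to the dimension, the best constant is smaller than the radial one by a factor that stays away from $1$. For $1<s<2$, we compute the limit of the best constant in the same regime, and find that radial functions are asymptotically optimal. The proofs use a planar extremal problem that appears in the limit.
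\end{abstract}

\section{Introduction}

Let $s>0$ be non-integer and let $1\le p<N/s$. Set $m\coloneqq\lfloor s\rfloor+1$ and $q\coloneqq Np/(N-sp)$. We consider the directional and affine energies
\[
I_f(y)\coloneqq\int_0^\infty t^{-sp-1}\|\Delta^m_{ty}f\|_{L^p(\R^N)}^p\,dt,\qquad
\E_{s,p}(f)\coloneqq\left(\int_{\mathbb S^{N-1}}I_f^{-N/sp}\,d\mathscr H^{N-1}\right)^{-s/N},
\]
where $\Delta_hf\coloneqq f(\cdot+h)-f$. They are defined on the space $\mathring W^{s,p}$ of functions $f\in L^q(\R^N)$ such that $|f|_{W^{s,p}}^p\coloneqq\int_{\mathbb S^{N-1}}I_f\,d\mathscr H^{N-1}<\infty$. Bullion-Gauthier proved in \cite{BG1} that
\begin{equation}\label{aff}
S\coloneqq\inf\left\{\frac{\E_{s,p}(f)}{\|f\|_{L^q}};\ f\in\mathring W^{s,p}\setminus\{0\}\right\}
\end{equation}
is positive, and in \cite{BG2} that this infimum is attained. These works leave open the value of $S$ and the shape of the extremal functions.

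There is a natural guess. Let $\Srad$ be the infimum \eqref{aff} restricted to radial functions. The quotient in \eqref{aff} is invariant under invertible affine maps, so $\Srad$ is also the infimum over the \emph{elliptical} functions, that is, the affine images of radial functions. When $0<s<1$, we have $S=\Srad$, by the affine P\'olya--Szeg\H o inequalities of Haddad and Ludwig \cite{HL1,HL2}. The same identity holds for the first-order energies, by the theorems of Zhang \cite{Z} and of Lutwak, Yang, and Zhang \cite{LYZ}. The elliptical shape of the extremal functions is also the starting point of the recent stability theory for these inequalities \cite{FLZ,FLY}.

Symmetric decreasing rearrangement can increase Sobolev energies of order $s>1$, see, e.g., Abatangelo and Jarohs \cite{AJ}. This rules out one method of proof, but it does not rule out symmetry: the extremal functions in the Euclidean $L^2$ Sobolev inequality are radial at every order, by Lieb's theorem \cite{L}. Our main result is that, in the affine inequality, symmetry itself can fail. Set
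\begin{equation}\label{s0}
s_0\coloneqq 2\sqrt3\,(3-\sqrt7)\Big/\log\frac{4+\sqrt7+\sqrt3}{4+\sqrt7-\sqrt3}=2.2999\ldots
\end{equation}

\begin{theo}\label{main}
There exists a non-empty open set $\Omega\subset\{(s,\beta);\ 2<s<3,\ \beta>s\}$, whose closure contains $(s_0,s_0)$, such that
\[
\limsup_{N\to\infty,\ N/p\to\beta}\ \frac{S}{\Srad}<1,\quad\forall\,(s,\beta)\in\Omega .
\]
In particular, if $(s,\beta)\in\Omega$, $N$ is large, and $N/p$ is close to $\beta$, then no extremal function in \eqref{aff} is elliptical.
\end{theo}

For these parameters, no radial symmetrization of any kind can preserve the $L^q$ norm without sometimes increasing $\E_{s,p}$. In geometric terms, the gap is exponential. The star body $K_f\coloneqq\{I_f\le1\}$ is the higher-order version of the fractional polar projection body of \cite{HL1}, and polar coordinates give
\begin{equation}\label{vol}
\E_{s,p}(f)=(N|K_f|)^{-s/N}.
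\end{equation}
Theorem \ref{main} provides $f$ such that $|K_f|\ge e^{cN}|K_g|$ for every elliptical $g$ with the same $L^q$ norm, where $c>0$ does not depend on $N$.

No such gap occurs below order $2$, where we obtain the asymptotically sharp constant.

\begin{theo}\label{second}
Let $1<s<2$. For $\gamma>0$, set
\[
M(s,\gamma)\coloneqq\max_{h>0}\ 2h^{-s}\left(1-(1+h^2)^{-\gamma/2}\right).
\]
For each $1<p<N/s$, we have
\begin{equation}\label{explicit}
S\ge N^{-1/p}\,(N-sp)^{-s/N}\,e^{-N/(2p^2)}\,M(s,N/q).
\end{equation}
Moreover, if $N\to\infty$ and $N/p\to\beta>s$, then both $S$ and $\Srad$ converge to $M(s,\beta-s)$.
\end{theo}

Theorem \ref{main} is a counterexample, and not a description of the full symmetry breaking region. Our set $\Omega$ is small and not explicit. We do not decide what happens for the other orders $s>2$, for integer orders, or for fixed $p$.

Let us describe the proof of Theorem \ref{main}. As $p\to\infty$, integral energies become suprema; this idea is familiar from the $\infty$-eigenvalue problems of \cite{JLM,LL}. Here the dimension grows with $p$, and this has a specifically affine consequence. In \eqref{vol}, one may discard all directions but a thin set at no asymptotic cost. We may therefore use test functions that depend on one Cartesian coordinate, in addition to a radius, and prescribe the speed of this coordinate along lines.

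A third difference involves four points. When their radii satisfy a certain multiplicative relation, the third difference of a radial function factors into two operators with positive inverses, and the radial problem can be solved. The factorization depends on a cancellation between terms evaluated at the same radius. The additional coordinate separates these terms, and this lowers the energy.

The proof of Theorem \ref{second} uses a telescoping series of averages over $K_f$. We estimate its terms by the sharp Young inequality, as in the proofs of entropy power inequalities in \cite{DCT,BC}.

Section \ref{basic} introduces the planar problem and relates it to $S$. Theorems \ref{main} and \ref{second} are proved in Sections \ref{break} and \ref{below}, respectively. Appendix \ref{app} contains the calculus that leads to $s_0$.

\section{Basic facts about affine energies in high dimensions}\label{basic}

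From now on, $1<s<3$ is non-integer, so that $m\in\{2,3\}$. We write $\sigma_n\coloneqq\mathscr H^{n-1}(\mathbb S^{n-1})$. In limits involving $S$ or $\Srad$, the order $s$ is fixed, $N\to\infty$, and $N/p\to\beta>s$. We set
\[
\gamma\coloneqq\beta-s,\qquad \gamma_N\coloneqq N/q=N/p-s\to\gamma .
\]
Since $\sigma_{N-1}/\sigma_N\sim\sqrt{N/2\pi}$, we have $(\sigma_{N-1}/\sigma_N)^{1/p}\to1$.

Let $\HH\coloneqq(0,\infty)\times\R$, with coordinates $(r,\eta)$. Given $\omega=(z,h)\in\R\times(0,\infty)$, set
\[
t_k\coloneqq z+(k-m/2)h,\qquad r_k\coloneqq\sqrt{1+t_k^2},\qquad 0\le k\le m .
\]
For $F\colon\HH\to\R$, $\ell>0$, and $\eta\in\R$, we define
\[
DF(\ell,\eta,\omega)\coloneqq\ell^\gamma h^{-s}\sum_{k=0}^m(-1)^{m-k}\binom mk F(\ell r_k,\eta+\ell t_k),\qquad [F]_{s,\gamma}\coloneqq\sup|DF| .
\]
In the variables $t=\ell h$ and $\tau=\ell t_0$, this reads
\begin{equation}\label{unscaled}
DF=\ell^{s+\gamma}\,t^{-s}\,\Delta_t^mU(\tau),\quad\text{where } U(\tau)\coloneqq F\big(\sqrt{\ell^2+\tau^2},\eta+\tau\big).
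\end{equation}
Functions of $r$ alone are regarded as functions on $\HH$. We denote by $X_\gamma$ the Banach space of functions $F\in C^3(\HH)$ such that
\[
\|F\|_{X_\gamma}\coloneqq\max_{i+j\le3}\ \sup_\HH\ r^{\gamma+i+j}\,|\partial_r^i\partial_\eta^jF|<\infty .
\]
It contains $r^{-\gamma}$.

\begin{lemma}\label{decay}
Let $F\in X_\gamma$. Then
\begin{equation}\label{theta}
|DF(\ell,\eta,\omega)|\le C\|F\|_{X_\gamma}\min\left\{h^{1-s},\ h^{m-s}\big(1+(|z|-mh/2)_+\big)^{-m}\right\}.
\end{equation}
The right-hand side is bounded, and tends to $0$ as $\omega$ leaves the compact subsets of $\R\times(0,\infty)$. Moreover, $DF$ is locally Lipschitz in $\omega$, uniformly in $(\ell,\eta)$.
\end{lemma}

\begin{proof}
We have $DF=h^{-s}\Delta_h^mu(t_0)$, with $u(t)\coloneqq\ell^\gamma F(\ell\sqrt{1+t^2},\eta+\ell t)$. The chain rule gives
\[
|u^{(j)}(t)|\le C\|F\|_{X_\gamma}(1+t^2)^{-j/2},\qquad 0\le j\le 3 .
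\]
The cases $j=1$ and $j=m$ yield \eqref{theta}. The cases $j=0$ and $j=1$ yield the last assertion.
\end{proof}

\begin{lemma}\label{cut}
For each $F\in X_\gamma$ and $\delta>0$, there exists $G\in C_c^3(\HH)$ such that $G(1,0)=F(1,0)$ and $[G]_{s,\gamma}\le[F]_{s,\gamma}+\delta$. If $F$ depends only on $r$, we may instead take $G\in C_c^3((0,\infty))$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty((-1,1))$ satisfy $0\le\chi\le1$ and $\chi(0)=1$. Set
\[
\chi_R(r,\eta)\coloneqq\chi(R^{-1}\log r)\,\chi(e^{-2R}\eta),\qquad R\ge1 .
\]
For $1\le i+j\le3$, we have $r^{i+j}|\partial_r^i\partial_\eta^j\chi_R|\le C/R$. Hence $\chi_RF$ is bounded in $X_\gamma$, and \eqref{theta} gives $|D(\chi_RF)|\le\delta$ for $\omega$ outside a compact set independent of $R$. For $\omega$ in this compact set, the values of $\chi_R$ at the points $(\ell r_k,\eta+\ell t_k)$ differ by $O(1/R)$, so that $|D(\chi_RF)|\le|DF|+O(1/R)$. We take $G=\chi_RF$ with $R$ large. For the last assertion, we omit the second factor of $\chi_R$.
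\end{proof}

The next result is where the affine nature of the energy is used.

\begin{prop}\label{upper}
\leavevmode
\begin{enumerate}[(a)]
\item Let $G\in C_c^3(\HH)$ satisfy $G(1,0)=1$. Then $[G]_{s,\gamma}$ is a continuous function of $(s,\gamma)\in(m-1,m)\times(0,\infty)$, and $\limsup S\le[G]_{s,\gamma}$.
\item Let $G\in C_c^3((0,\infty))$ satisfy $G(1)=1$. Then $\limsup\Srad\le[G]_{s,\gamma}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For $1/2\le c\le2$, let $G_c(r,\eta)\coloneqq G(r,c\eta)$. Since $G$ has compact support, \eqref{unscaled} shows that, for some $R$,
\begin{equation}\label{compact}
|DG_c|\le C\,\mathbf 1_{\{\ell\le R\}}\,\ell^{s+\gamma}\,t^{-s}\min\{1,t^m\}.
\end{equation}
In addition, for fixed $\ell$ and $t$, the set of $(\tau,\eta)$ where $DG_c\ne0$ has measure at most $C$, and it stays bounded when $t$ does. Thus $DG_c$ tends to $0$ at the boundary and at infinity in the variables $(\ell,\eta,\tau,t)$, locally uniformly in $(s,\gamma,c)$. It follows that $[G_c]_{s,\gamma}$ is continuous in $(s,\gamma,c)$.

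Write $x=(x_1,x')\in\R\times\R^{N-1}$, and set $f(x)\coloneqq G(|x'|,x_1)$. Then $f\in C^3_c(\R^N)\subset\mathring W^{s,p}$. Integrating over a small square around $(1,0)$, and using that $N/q$ is bounded, we get
\begin{equation}\label{norm}
\|f\|_{L^q}=\left(\sigma_{N-1}\iint|G|^q\,r^{N-2}\,dr\,d\eta\right)^{1/q}\ge\sigma_{N-1}^{1/q}\,(1-o(1)).
\end{equation}
Consider the direction $y=(c,\theta)$, with $\theta\in\mathbb S^{N-2}$. We write $x'=v+\tau\theta$ with $v\perp\theta$ and $|v|=\ell$, and $x_1=c(\eta+\tau)$. Then $f(x+ty)=G_c(\sqrt{\ell^2+(\tau+t)^2},\eta+\tau+t)$. Since $(s+\gamma_N)p=N$, we find
\[
I_f(c,\theta)=c\,\sigma_{N-2}\int|DG_c|^p\ \frac{d\ell\,d\eta\,d\tau\,dt}{\ell^3\,t},
\]
where $D$ is taken with the exponent $\gamma_N$. By \eqref{compact} and the sentence that follows it, the same integral with the power $2$ in place of $p$ is bounded independently of $N$ and $c$. Therefore
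\[
I_f(c,\theta)\le C\sigma_{N-2}\,[G_c]_{s,\gamma_N}^{p-2}.
\]
Fix $0<\delta<1/2$. The set $K_f$ contains the points $\lambda(c,\theta)$ with $|c-1|\le\delta$ and $0<\lambda\le I_f(c,\theta)^{-1/sp}$. In these coordinates, Lebesgue measure is $\lambda^{N-1}\,d\lambda\,dc\,d\theta$. By \eqref{vol},
\[
\E_{s,p}(f)\le(2\delta\sigma_{N-1})^{-s/N}\sup_{|c-1|\le\delta,\ \theta}I_f(c,\theta)^{1/p}.
\]
We divide by \eqref{norm} and use $s/N+1/q=1/p$. This gives $\limsup S\le\sup_{|c-1|\le\delta}[G_c]_{s,\gamma}$, and we let $\delta\to0$.

(b) For a radial function $f(x)=F(|x|)$, the energy $I_f$ is constant on the sphere. The same change of variables, without $\eta$, gives
\begin{equation}\label{radial}
\E_{s,p}(f)=\sigma_N^{-s/N}\left(\sigma_{N-1}\int|DF|^p\ \frac{d\ell\,d\tau\,dt}{\ell^2\,t}\right)^{1/p}.
\end{equation}
We take $F=G$ and conclude as in (a).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{break}

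In this section, $2<s<3$ and $m=3$. The function $D(r^{-\gamma})$ depends only on $\omega$, and equals
\[
\Phi_{s,\gamma}(\omega)\coloneqq h^{-s}\left(3r_1^{-\gamma}-3r_2^{-\gamma}-r_0^{-\gamma}+r_3^{-\gamma}\right).
\]
It is odd in $z$.

\begin{defi}
We say that $\omega=(z,h)$ is \emph{resonant} if $0<z<h$ and $r_3/r_0=(r_2/r_1)^2$. In that case, we set $a\coloneqq r_2/r_1$ and $b\coloneqq r_0/r_1$.
\end{defi}

If $\omega$ is resonant, then $a>1$, $b>1$, and $r_3/r_1=a^2b$. The role of resonance comes from the identity
\begin{equation}\label{factor}
3-3A-B+A^2B=(1-A)(3-B-AB),
\end{equation}
valid for commuting $A$ and $B$. For instance, it shows that
\begin{equation}\label{Phi}
\Phi_{s,\gamma}(\omega)=h^{-s}r_1^{-\gamma}\,(1-a^{-\gamma})\,\big(3-b^{-\gamma}-(ab)^{-\gamma}\big)>0 .
\end{equation}
Theorem \ref{main} follows from the next three results.

\begin{prop}\label{lower}
Let $\omega_*$ be resonant. For each $2<s<3$ and $\gamma>0$, we have $\liminf\Srad\ge\Phi_{s,\gamma}(\omega_*)$.
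\end{prop}

\begin{lemma}\label{max}
There exist pairs $(s,\gamma)$, with $\gamma>0$ and arbitrarily close to $(s_0,0)$, with the following properties. The function $|\Phi_{s,\gamma}|$ attains its maximum at exactly two points $\omega_\pm=(\pm z,h)$. The point $\omega_+$ is resonant, and
\begin{equation}\label{ab}
1.305<a<1.306,\qquad 1.053<b<1.054 .
\end{equation}
\end{lemma}

\begin{lemma}\label{gain}
Let $(s,\gamma)$ be as in Lemma \ref{max}. There exists $F\in X_\gamma$ such that $F(1,0)=1$ and $[F]_{s,\gamma}<\Phi_{s,\gamma}(\omega_+)$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Take $(s,\gamma)$ as in Lemma \ref{max}. By Lemmas \ref{gain} and \ref{cut}, there exists $G\in C_c^3(\HH)$ such that $G(1,0)=1$ and
\[
[G]_{s,\gamma}<\Phi_{s,\gamma}(\omega_+).
\]
We keep $G$ and $\omega_+$ fixed. Both sides are continuous in $(s,\gamma)$, so the inequality holds on an open neighborhood of $(s,\gamma)$. At each point of this neighborhood, Propositions \ref{upper} and \ref{lower} give
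\[
\limsup S\le[G]_{s,\gamma}<\Phi_{s,\gamma}(\omega_+)\le\liminf\Srad .
\]
We let $\Omega$ be the union of these neighborhoods, written in the variables $(s,\beta)=(s,s+\gamma)$. Finally, an elliptical extremal function would force $S=\Srad$.
\end{proof}

Lemma \ref{max} is proved in Appendix \ref{app}. We now prove the other two results.

\begin{proof}[Proof of Proposition \ref{lower}]
The Schwartz class is dense in $\mathring W^{s,p}$ for the norm $|\cdot|_{W^{s,p}}$, which controls the $L^q$ norm, see \cite[Lemma 2.9]{BG2}. Averaging over rotations is a contraction for this norm. On radial functions, $\E_{s,p}$ is a fixed multiple of $|\cdot|_{W^{s,p}}$. It thus suffices to consider radial Schwartz functions $f(x)=F(|x|)$.

Set $V(\rho)\coloneqq e^{\gamma_N\rho}F(e^\rho)$. This function is continuous and belongs to $L^p(\R)$, and $\|f\|_{L^q}=\sigma_N^{1/q}\|V\|_{L^q}$. Let $T_\tau V\coloneqq V(\cdot+\tau)$, and
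\[
L_\omega\coloneqq\sum_{k=0}^3(-1)^{3-k}\binom3k r_k^{-\gamma_N}\,T_{\log r_k},\qquad
E^p\coloneqq\int\|h^{-s}L_\omega V\|_{L^p}^p\,d\mu(\omega),
\]
where $d\mu\coloneqq dz\,dh/h$. By \eqref{radial},
\begin{equation}\label{quot}
\frac{\E_{s,p}(f)}{\|f\|_{L^q}}=\left(\frac{\sigma_{N-1}}{\sigma_N}\right)^{1/p}\frac{E}{\|V\|_{L^q}} .
\end{equation}
H\"older's inequality gives, for each set $\mathcal B$ of finite positive measure,
\begin{equation}\label{avg}
\frac1{\mu(\mathcal B)}\int_{\mathcal B}\|h^{-s}L_\omega V\|_{L^p}\,d\mu\le\mu(\mathcal B)^{-1/p}E .
\end{equation}
Below, the constants $C$ and the terms $o(1)$ do not depend on $V$, and $C$ does not depend on $N$ or $p$.

\medskip
\noindent\emph{Step 1.} We claim that
\begin{equation}\label{modulus}
\|T_\tau V-V\|_{L^p}\le C\tau^{1/2}\,(E+\|V\|_{L^p}),\qquad 0<\tau\le1 .
\end{equation}
Isolating the term $k=0$ in $L_\omega V$, we have
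\[
V=\sum_{k=1}^3(-1)^{3-k}\binom3k\left(\frac{r_k}{r_0}\right)^{-\gamma_N}T_{\log(r_k/r_0)}V-r_0^{\gamma_N}\,T_{-\log r_0}L_\omega V .
\]
Let $\delta\coloneqq\tau^{1/2}$. We average this identity with respect to $\mu$ over $\mathcal B\coloneqq\{1\le t_0\le2,\ \delta\le h\le2\delta\}$, which has measure $\log2$. By \eqref{avg}, the average of the last term has $L^p$ norm at most $C\delta^sE$.

For fixed $t_0$ and $k\ge1$, the map $h\mapsto\log(r_k/r_0)$ has derivative $kt_k/(1+t_k^2)$. This derivative is bounded above and below, and is Lipschitz in $h$. Hence the average of the sum is a convolution $J*V$, where $J$ is a function whose total variation on $\R$ is at most $C/\delta$. In particular, $\|T_\tau J-J\|_{L^1}\le C\tau/\delta$, and \eqref{modulus} follows.

\medskip
\noindent\emph{Step 2.} We estimate $\|V\|_{L^p}$. Apply \eqref{factor} with $A=a^{-\gamma_N}T_{\log a}$ and $B=b^{-\gamma_N}T_{\log b}$, where $a$ and $b$ correspond to $\omega_*=(z_*,h_*)$. Translations are isometries of $L^p$. The triangle inequality, applied to each factor, and \eqref{Phi} give
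\[
\|h_*^{-s}L_{\omega_*}V\|_{L^p}\ge\Phi_{s,\gamma_N}(\omega_*)\,\|V\|_{L^p}.
\]
Now let $\mathcal B$ be the disc of center $\omega_*$ and radius $1/p$, so that $\mu(\mathcal B)^{-1/p}\to1$. By \eqref{modulus},
\[
\|h^{-s}L_\omega V-h_*^{-s}L_{\omega_*}V\|_{L^p}\le Cp^{-1/2}(E+\|V\|_{L^p}),\qquad\forall\,\omega\in\mathcal B .
\]
We combine the last two estimates with \eqref{avg}, and absorb the term $Cp^{-1/2}\|V\|_{L^p}$. This yields
\begin{equation}\label{Lp}
\Phi_{s,\gamma}(\omega_*)\,\|V\|_{L^p}\le(1+o(1))\,E .
\end{equation}

\medskip
\noindent\emph{Step 3.} We estimate $\|V\|_{L^\infty}$. Let $V_\delta\coloneqq\delta^{-1}\int_0^\delta T_\tau V\,d\tau$, so that $\|V_\delta\|_{L^\infty}\le\delta^{-1/p}\|V\|_{L^p}$. Since $V_\delta-V_{2\delta}=\frac12(V-T_\delta V)_\delta$, \eqref{modulus} gives, for $p\ge4$ and $\delta\le1$,
\[
\|V_\delta-V_{2\delta}\|_{L^\infty}\le C\delta^{1/4}(E+\|V\|_{L^p}).
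\]
Summing over $\delta=2^{-j}/p$, $j\ge1$, we obtain
\[
\|V\|_{L^\infty}\le p^{1/p}\|V\|_{L^p}+Cp^{-1/4}(E+\|V\|_{L^p}).
\]
Thus \eqref{Lp} also holds for the $L^\infty$ norm and, by interpolation, for the $L^q$ norm. We conclude using \eqref{quot}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gain}]
Let $z,h,r_1,a,b$ correspond to $\omega_+$, and set $\kappa\coloneqq h/r_1$. For $\ve\in\{+1,-1\}$, consider the following diffeomorphisms of $\HH$:
\begin{align*}
&\mathsf A_\ve(r,\eta)\coloneqq(ar,\eta+\ve\kappa r),\qquad
\mathsf B_\ve(r,\eta)\coloneqq(br,\eta-\ve\kappa r),\\
&\mathsf C_\ve(r,\eta)\coloneqq(a^2br,\eta+2\ve\kappa r).
\end{align*}
Set
\[
\mathscr L_\ve\psi\coloneqq3\psi-3\,\psi\circ\mathsf A_\ve-\psi\circ\mathsf B_\ve+\psi\circ\mathsf C_\ve .
\]
With $t_1=z-h/2$, the definition of $D$ gives
\begin{equation}\label{DL}
\ve\,D\psi(\ell,\eta,\omega_\ve)=\ell^\gamma h^{-s}\,\mathscr L_\ve\psi(\ell r_1,\eta+\ve\ell t_1).
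\end{equation}
For $\ve=-1$, we use here that replacing $z$ with $-z$ changes $t_k$ into $-t_{3-k}$.

\medskip
\noindent\emph{Step 1.} Let $P\coloneqq(1,0)$. Let $\mathcal O$ be the set made of $P$ and of its images under all finite compositions of the maps $\mathsf A_\pm$ and $\mathsf B_\pm$. We claim that
\begin{equation}\label{orbit}
\mathsf C_\pm P=(a^2b,\pm2\kappa)\notin\mathcal O .
\end{equation}
By \eqref{ab}, we have $b^5<a$ and $a^2<b^{11}$, so neither $a$ nor $a^2$ is an integer power of $b$. Hence the only solution of $a^ib^j=a^2b$ in non-negative integers is $(i,j)=(2,1)$. The points of $\mathcal O$ with $r=a^2b$ therefore satisfy
\[
\eta/\kappa=\pm1\pm u\pm v,\qquad(u,v)\in\{(a,a^2),\ (a,ab),\ (b,ab)\}.
\]
In all three cases, $1+u+v>3$ and $|1\pm(v-u)|<1.5$. The remaining value of $|\eta|/\kappa$ is $u+v-1$. It exceeds $2.008$ in the first case, and is less than $1.7$ in the other two. This proves \eqref{orbit}.

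\medskip
\noindent\emph{Step 2.} We construct $\psi\in X_\gamma$ such that
\begin{equation}\label{sub}
\psi(P)>0,\qquad\mathscr L_\pm\psi\le0\ \text{ in }\HH .
\end{equation}
The set $\mathcal O$ is finite in each strip $\{r\le R\}$. By \eqref{orbit}, there exists $0\le\vartheta_0\in C_c^\infty(\HH)$ which vanishes on $\mathcal O$ and is positive at $\mathsf C_\pm P$. Define
\[
\vartheta_{j+1}\coloneqq\sum_{\ve=\pm1}\left(3\,\vartheta_j\circ\mathsf A_\ve+\vartheta_j\circ\mathsf B_\ve\right).
\]
Each $\vartheta_j$ is non-negative, belongs to $C_c^\infty(\HH)$, vanishes on $\mathcal O$, and is supported in $\{r\le Cb^{-j}\}$. Choose $n$ such that $\vartheta_{n+1}=0$ in $\{r\ge3/4\}$, and let $\Theta\coloneqq\vartheta_0+\dots+\vartheta_n$. Then $\Theta(P)=0$. In $\{r\ge3/4\}$, we have $3\,\Theta\circ\mathsf A_\ve+\Theta\circ\mathsf B_\ve\le\Theta$, and thus
\[
\mathscr L_\ve\Theta\ge\vartheta_0\circ\mathsf C_\ve .
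\]
Next, choose $0\le\varphi\in C_c^\infty(\HH)$, supported in $\{r<5/4\}$, such that $\varphi(P)>0$ and $3\varphi\le\vartheta_0\circ\mathsf C_\ve$ for both signs. Since $a^2b>5/3$, the function $\varphi\circ\mathsf C_\ve$ vanishes in $\{r\ge3/4\}$. Hence, in this region,
\[
\mathscr L_\ve(\varphi-\Theta)\le3\varphi-\vartheta_0\circ\mathsf C_\ve\le0 .
\]
The functions $\mathscr L_\pm(\varphi-\Theta)$ have compact support. We may therefore find $w\in C_c^\infty((0,1))$ such that $\mathscr L_\pm(\varphi-\Theta)(r,\eta)\le w(r)$ in $\HH$.

On functions of $r$ alone, both operators $\mathscr L_\pm$ are given by \eqref{factor}, with $Aw\coloneqq w(a\,\cdot)$ and $Bw\coloneqq w(b\,\cdot)$. These dilations have norms $a^{-\gamma}<1$ and $b^{-\gamma}<1$ in $X_\gamma$. So the series
\[
W\coloneqq\frac13\sum_{i,j\ge0}A^i\left(\frac{B+AB}3\right)^jw
\]
converges in $X_\gamma$. Its sum satisfies $\mathscr L_\pm W=w$ and vanishes for $r\ge1$. The function $\psi\coloneqq\varphi-\Theta-W$ satisfies \eqref{sub}.

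\medskip
\noindent\emph{Step 3.} We perturb $r^{-\gamma}$ in the direction $\psi$, using the standard first variation of a maximum \cite{D}. Let $\Lambda\coloneqq\Phi_{s,\gamma}(\omega_+)=\max|\Phi_{s,\gamma}|$ and $F_\lambda\coloneqq r^{-\gamma}+\lambda\psi$, so that $DF_\lambda=\Phi_{s,\gamma}+\lambda D\psi$.

By \eqref{DL} and \eqref{sub}, we have $\ve D\psi\le0$ when $\omega=\omega_\ve$. By Lemma \ref{decay}, $D\psi$ is bounded, and there exist neighborhoods $\mathcal U_\ve$ of $\omega_\ve$ such that
\[
\ve D\psi(\ell,\eta,\omega)\le\tfrac12\Lambda\psi(P),\qquad\ve\,\Phi_{s,\gamma}(\omega)\ge\tfrac12\Lambda,\qquad\forall\,\omega\in\mathcal U_\ve,\ \forall\,\ell,\eta .
\]
Outside $\mathcal U_+\cup\mathcal U_-$, the supremum of $|\Phi_{s,\gamma}|$ is strictly less than $\Lambda$, by Lemmas \ref{decay} and \ref{max}. Consequently, for small $\lambda>0$,
\[
[F_\lambda]_{s,\gamma}\le\Lambda\left(1+\tfrac12\lambda\psi(P)\right)<\Lambda\,F_\lambda(P).
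\]
We take $F\coloneqq F_\lambda/F_\lambda(P)$.
\end{proof}

\section{Proof of Theorem \ref{second}}\label{below}

In this section, $1<s<2$ and $m=2$. We let $v_N\coloneqq\sigma_N/N$ be the volume of the unit ball.

We use the sharp Young inequality of Beckner \cite{B} and Brascamp and Lieb \cite{BL}. If $p,p_0,\dots,p_n\in(1,\infty)$ satisfy $\sum_i1/p_i'=1/p$, then
\begin{equation}\label{young}
\|u_0*\dots*u_n\|_{L^{p'}}\le C_{p'}^{-N}\prod_{i=0}^nC_{p_i}^N\,\|u_i\|_{L^{p_i}},\qquad C_r^2\coloneqq\frac{r^{1/r}}{(r')^{1/r'}} .
\end{equation}
The following consequence is a form of the R\'enyi entropy power inequality, see \cite{DCT,BC}.

\begin{lemma}\label{epi}
Let $E_i\subset\R^N$ satisfy $|E_i|=v_N\rho_i^N>0$, and let $|u_i|\le\mathbf 1_{E_i}/|E_i|$, for $0\le i\le n$. With $R^2\coloneqq\sum_i\rho_i^2$, we have
\[
\|u_0*\dots*u_n\|_{L^{p'}}\le e^{N/(2p^2)}\,(v_NR^N)^{-1/p}.
\]
\end{lemma}

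\begin{proof}
We apply \eqref{young} with $1/p_i'=\lambda_i/p$, where $\lambda_i\coloneqq\rho_i^2/R^2$. If $\delta=1/r'$, then
\[
\log C_r^2=\delta\log\delta-(1-\delta)\log(1-\delta),\qquad \delta-\delta^2\le-(1-\delta)\log(1-\delta)\le\delta .
\]
So the constant in \eqref{young} is at most $e^{N/(2p^2)}\prod_i\lambda_i^{N\lambda_i/(2p)}$. It remains to use $\|u_i\|_{L^{p_i}}\le(v_N\rho_i^N)^{-\lambda_i/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
We first prove \eqref{explicit}. Let $f\in\mathring W^{s,p}\setminus\{0\}$. Multiplying $f$ by a constant, we may assume that $|K_f|=v_N$, that is, $\E_{s,p}(f)=\sigma_N^{-s/N}$. Set
\[
\nu_t\coloneqq\frac{\mathbf 1_{tK_f}}{|tK_f|},\qquad\epsilon(t)\coloneqq t^{-s}\|f-\nu_t*f\|_{L^p}.
\]
Since $K_f=-K_f$, the function $2(\nu_t*f-f)$ is the average over $y\in K_f$ of $f(\cdot+ty)-2f+f(\cdot-ty)$. By Jensen's inequality,
\begin{equation}\label{eps}
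\int_0^\infty\epsilon(t)^p\,\frac{dt}t\le\frac{2^{-p}}{|K_f|}\int_{K_f}I_f(y)\,dy\le2^{-p}.
\end{equation}

Let $f^*(|x|)$ be the symmetric decreasing rearrangement of $|f|$. Fix $h>0$ and $r>0$. Choose a set $E$ of measure $v_Nr^N$ on which $|f|\ge f^*(r)$, and define
\[
R_j\coloneqq(1+h^2)^{j/2}r,\qquad u_0\coloneqq\operatorname{sgn}(f)\,\frac{\mathbf 1_E}{|E|},\qquad u_{j+1}\coloneqq u_j*\nu_{hR_j}.
\]
We have $|\int u_{j+1}f|\le\|\nu_{hR_j}\|_{L^{q'}}\|f\|_{L^q}\to0$ as $j\to\infty$. Therefore
\[
f^*(r)\le\int u_0f=\sum_{j\ge0}\int u_j\,(f-\nu_{hR_j}*f)\le\sum_{j\ge0}\|u_j\|_{L^{p'}}\,(hR_j)^s\,\epsilon(hR_j).
\]
Since $r^2+\sum_{i<j}(hR_i)^2=R_j^2$, Lemma \ref{epi} gives $\|u_j\|_{L^{p'}}\le e^{N/(2p^2)}v_N^{-1/p}R_j^{-N/p}$. Thus the function $V(r)\coloneqq r^{\gamma_N}f^*(r)$ satisfies
\[
V(r)\le e^{N/(2p^2)}\,v_N^{-1/p}\,h^s\sum_{j\ge0}(1+h^2)^{-j\gamma_N/2}\ \epsilon\big(h(1+h^2)^{j/2}r\big).
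\]
We take the norm in $L^p(dr/r)$, use \eqref{eps}, and optimize in $h$. We obtain
\[
\|V\|_{L^p(dr/r)}\le e^{N/(2p^2)}\,v_N^{-1/p}\,M(s,\gamma_N)^{-1}.
\]
Since $f^*$ is non-increasing, $V(r)^p\le\gamma_Np\int_0^rV(\rho)^p\,d\rho/\rho$ for each $r$. As $\gamma_Np=N-sp$, interpolation between $L^p$ and $L^\infty$ yields
\[
\|f\|_{L^q}=\sigma_N^{1/q}\|V\|_{L^q(dr/r)}\le\sigma_N^{1/q}(N-sp)^{s/N}\|V\|_{L^p(dr/r)}.
\]
Finally, $\sigma_N^{1/q}v_N^{-1/p}=N^{1/p}\E_{s,p}(f)$, and \eqref{explicit} follows. In particular, $\liminf S\ge M(s,\gamma)$.

We now prove the matching upper bound. The function $u(t)\coloneqq(1+t^2)^{-\gamma/2}$ is a mixture of Gaussians, so it is the Fourier transform of an even positive measure. Hence
\[
|u(z+h)-2u(z)+u(z-h)|\le2\,(u(0)-u(h)),\qquad\forall\,z,h .
\]
This means that $[r^{-\gamma}]_{s,\gamma}=M(s,\gamma)$. By Lemma \ref{cut} and Proposition \ref{upper} (b), we get $\limsup\Srad\le M(s,\gamma)$. Since $S\le\Srad$, both constants converge to $M(s,\gamma)$.
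\end{proof}

\appendix
\section{Proof of Lemma \ref{max}}\label{app}

The function $\widetilde\Phi_{s,\gamma}\coloneqq\Phi_{s,\gamma}/\gamma$ extends smoothly to $\gamma=0$, with
\[
\widetilde\Phi_{s,0}=h^{-s}\left(3\log\frac{r_2}{r_1}-\log\frac{r_3}{r_0}\right).
\]
The derivatives of order $1\le j\le3$ of $\gamma^{-1}(1+t^2)^{-\gamma/2}$ are bounded by $C(1+t^2)^{-j/2}$, uniformly in $0<\gamma\le1$. By the proof of \eqref{theta}, $\widetilde\Phi_{s,\gamma}(\omega)\to0$ as $\omega$ leaves the compact sets, uniformly for $0\le\gamma\le1$ and for $s$ in compact subsets of $(2,3)$. We first study the case $\gamma=0$.

\medskip
\noindent\emph{Step 1. Maximization in $z$.} Set $x\coloneqq z/h$, $y\coloneqq1/h$, $\zeta\coloneqq x+iy$, $X\coloneqq x^2$, and $Y\coloneqq y^2$. Then $\widetilde\Phi_{s,0}=y^sg(x,y)$, where
\[
g=3\log\frac{|\zeta+1/2|}{|\zeta-1/2|}-\log\frac{|\zeta+3/2|}{|\zeta-3/2|},\qquad
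g_x-ig_y=\frac6\Pi,\qquad\Pi\coloneqq\left(\zeta^2-\tfrac14\right)\left(\zeta^2-\tfrac94\right).
\]
A direct computation gives
\begin{align*}
&\operatorname{Re}\Pi=(X-X_-)(X-X_+),\qquad\operatorname{Im}\Pi=4xy\left(X-Y-\tfrac54\right),\\
&X_\pm\coloneqq3Y+\tfrac54\pm R>0,\qquad R\coloneqq\sqrt{8Y^2+5Y+1}.
\end{align*}
The function $g(\cdot,y)$ vanishes at $0$ and at $\infty$. On $(0,\infty)$, it therefore has exactly two critical points: a non-degenerate maximum $g_-(y)>0$ at $x=\sqrt{X_-}$, and a minimum $-g_+(y)<0$ at $x=\sqrt{X_+}$. At these points $g_y=6/\operatorname{Im}\Pi$, so that
\begin{equation}\label{der}
g_\pm'(y)=-\frac3{2yJ_\pm},\qquad J_\pm\coloneqq\sqrt{X_\pm}\,(R\pm2Y).
\end{equation}
Both $g_\pm$ tend to $0$ as $y\to\infty$, and $J_+>J_-$. Hence $g_+<g_-$, and it remains to maximize $y^sg_-(y)$.

\medskip
\noindent\emph{Step 2. Maximization in $h$.} We claim that $\chi\coloneqq d\log J_-/d\log y$ increases strictly from $0$ to $3$. In this paragraph, primes denote derivatives in $Y$. With $\mathrm{el}(u)\coloneqq Yu'/u$, we have
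\[
\chi=\mathrm{el}(X_-)+2\,\mathrm{el}(R-2Y),\qquad u^2\,\mathrm{el}(u)'=u'(u-Yu')+Yuu'' .
\]
Moreover,
\[
R''=\frac7{4R^3},\qquad\frac52\le R'<2\sqrt2,\qquad R\ge1+\frac52Y,\qquad R-YR'=\frac{1+5Y/2}R\in(0,1].
\]
For $u=R-2Y$, the quantities $u'$, $u-Yu'$, and $u''$ are positive, so $\mathrm{el}(u)'>0$. For $u=X_-$, we have $u'>0.17$, $u-Yu'\ge1/4$, and $u\le(1+2Y)/4$. Thus $u'(u-Yu')>0.0425$, while
\[
Yu|u''|\le\frac7{16}\cdot\frac{Y}{(1+5Y/2)^2}\cdot\frac{1+2Y}{1+5Y/2}\le\frac7{16}\cdot0.096=0.042 .
\]
Indeed, the last two fractions are at most $0.064$ and $1$ when $Y\le0.1$, and at most $0.1$ and $0.96$ when $Y\ge0.1$. So $\mathrm{el}(X_-)'>0$ as well. Both elasticities tend to $0$ at $Y=0$ and to $1$ at infinity, and the claim follows.

Now let $k(y)\coloneqq sg_-(y)+yg_-'(y)$, so that $(y^sg_-)'=y^{s-1}k$. By \eqref{der},
\[
k'=|g_-'|\,(\chi-s),\qquad\lim_{y\to\infty}k(y)=0 .
\]
Hence $k<0$ where $\chi\ge s$, and $k'<0$ where $\chi<s$. The function $y^sg_-$ is positive and vanishes at both ends. So $k$ has exactly one zero $y(s)$, and $k'(y(s))<0$. We conclude that, for $2<s<3$, the function $|\widetilde\Phi_{s,0}|$ has a unique maximum point with $z>0$, and that this maximum is non-degenerate. Since $\partial_sk=g_->0$, the function $y(s)$ is smooth and strictly increasing.

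\medskip
\noindent\emph{Step 3. Resonance.} Let $H\coloneqq X+Y+1/4$. Then $|\zeta\pm1/2|^2=H\pm x$ and $|\zeta\pm3/2|^2=H+2\pm3x$. For $0<x<1$, resonance is thus equivalent to $3x/(H+2)=2Hx/(H^2+X)$, that is, to
\[
Q\coloneqq H^2-4H+3X=0 .
\]
Take $Y_0\coloneqq1+\sqrt7/2$. Then $R=3Y_0+1/2$ and $X_-=3/4$. At the point $(X,Y)=(3/4,Y_0)$, we have $H=2+\sqrt7/2$ and $Q=0$. This point is therefore resonant, with
\[
a^2=\frac{4+\sqrt7+\sqrt3}{4+\sqrt7-\sqrt3},\qquad b^2=\frac{8+\sqrt7-3\sqrt3}{4+\sqrt7-\sqrt3}.
\]
Numerically, $a=1.30575\ldots$ and $b=1.05312\ldots$, in agreement with \eqref{ab}. At this point, $g_-=\log a$ and $J_-=\sqrt3\,(3+\sqrt7)/4$. By \eqref{der}, $k$ vanishes there exactly when $s=3/(2J_-\log a)$, and this is the number $s_0$ in \eqref{s0}. Thus $y(s_0)^2=Y_0$.

Along the curve $X=X_-(Y)$, both $X$ and $H$ increase with $Y$, and $H>2$ near $Y_0$. Hence the value of $Q$ at the maximum point of $|\widetilde\Phi_{s,0}|$ is strictly increasing in $s$ near $s_0$, and it vanishes at $s_0$.

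\medskip
\noindent\emph{Step 4. Positive $\gamma$.} By Step 2, the uniform decay of $\widetilde\Phi_{s,\gamma}$, and the implicit function theorem, the following holds for $\gamma\ge0$ and $(s,\gamma)$ near $(s_0,0)$. The function $|\widetilde\Phi_{s,\gamma}|$ has a unique maximum point $\omega(s,\gamma)$ with $z>0$, and this point depends continuously on $(s,\gamma)$. The only other maximum point is its reflection in $z$.

Fix a small $\delta>0$. By Step 3,
\[
Q(\omega(s_0-\delta,\gamma))<0<Q(\omega(s_0+\delta,\gamma))
\]
for $\gamma=0$, hence also for all small $\gamma>0$. For each such $\gamma$, the intermediate value theorem provides $s\in(s_0-\delta,s_0+\delta)$ such that $Q(\omega(s,\gamma))=0$. If $\delta$ and $\gamma$ are small, then $\omega(s,\gamma)$ is close to the point found in Step 3. It is therefore resonant and satisfies \eqref{ab}. \qed

\end{document}
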